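\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbb I}
\newcommand{\Reg}{\mathcal R}
\newcommand{\tO}{\widetilde{\mathcal O}}

\title{The Limits of $T^{2/3}$ Regret for Profit Maximization in Multilateral Trade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
An intermediary repeatedly posts prices to $d$ agents and learns only whether all of them accepted. For one buyer and one seller, regret $\tO(T^{2/3})$ was recently shown to be attainable, as in one-dimensional pricing. It was left open whether the same holds for every fixed number of agents.

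We prove that this rate is attainable if and only if $d\le2$. For two agents we give an algorithm with regret $\mathcal O(T^{2/3}\log^{4/3}T)$, even for adversarial valuations, which improves the previous logarithmic exponents $9/2$ and $7/3$. We also prove a lower bound of $\Omega(T^{2/3}\log^{2/3}T)$, so two prices are strictly harder to learn than one. For three agents the regret is at least $T^{2/3}e^{\Omega(\sqrt{\log T})}$, and for $d\ge4$ it is $\widetilde\Omega(T^{(3d-5)/(4d-6)})$. The exponent $3/4$ of explore-then-commit is therefore optimal in the limit of many agents. If the profit margin may be any known Lipschitz function, the rate $\tO(T^{2/3})$ fails already in dimension two.
\end{abstract}

\tableofcontents

\section{Introduction}

A broker who arranges a trade must quote a price to every participant and earns nothing unless they all agree. If the valuations are unknown, good prices have to be learned from earlier attempts. Each attempt may reveal only one bit, namely whether the trade went through.

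After the buyers' coordinates are reversed, a vector of prices is a point $y\in[0,1]^d$, and trade takes place when a valuation vector $X$ satisfies $X\le y$ coordinatewise. The expected profit is $g(y)F(y)$, where the margin $g$ is a known affine function and $F$ is the unknown cumulative distribution function (CDF) of $X$.

For $d=1$ this is dynamic pricing. Its minimax regret over $T$ rounds is $\Theta(T^{2/3})$: the lower bound is from~\cite{KL03}, and the upper bound follows by running the algorithm of~\cite{AB09} on a grid. For bilateral trade, where $d=2$, Castiglioni, Lunghi and Marchesi~\cite{CLM26c} obtained regret $\mathcal O(T^{2/3}\log^{9/2}T)$ with i.i.d.\ valuations. Br\"ustle, Di Gregorio, Fusco and Leonardi~\cite{BDFL26} obtained $\mathcal O(T^{2/3}\log^{7/3}T)$ with adversarial ones. Moreover, in any fixed dimension a CDF can be learned uniformly on a grid from $\tO(\varepsilon^{-3})$ one-bit queries~\cite{CLM26a}. These results suggest that the number of agents hardly matters, and lead to the main question left open in~\cite{CLM26c}.
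\begin{quote}
\emph{Is regret $\tO(T^{2/3})$ attainable with any fixed number of agents?}
\end{quote}
We sharpen the bound for two agents and show that the answer is negative for every larger market.

\begin{theorem}[Informal version of Theorems~\ref{thm:two} and~\ref{thm:many}]
With two agents, the minimax regret lies between $T^{2/3}\log^{2/3}T$ and $T^{2/3}\log^{4/3}T$, up to constants. With three agents, it exceeds $T^{2/3}$ by more than any power of $\log T$. With $d\ge4$ agents, it is
\[
\widetilde\Omega\Bigl(T^{\frac34-\frac1{8d-12}}\Bigr).
\]
\end{theorem}

Four agents already force regret $\widetilde\Omega(T^{7/10})$. The same methods give a negative answer to a second question of~\cite{CLM26c}, also raised in~\cite{CLM26b}: whether $\tO(T^{2/3})$ is attainable in dimension two for all Lipschitz margins. Our bounds do not determine the exact power of the logarithm for $d=2$, nor the exact exponent for a fixed $d\ge3$.

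\subsection{Challenges and Techniques}

\subsubsection{Sampling Next to the Learner's Weights}

The algorithms of~\cite{CLM26c,BDFL26} write the CDF at a point as a telescoping sum of horizontal differences along a dyadic tree. They select the endpoints of these differences among points that are nearly optimal for an estimated or a reference distribution. We keep the telescoping sum but select the endpoints differently.

Let $p$ be the current distribution of exponential weights. We cut each dyadic vertical strip into cells of small $p$-mass, and play the column of one $p$-random point together with the row of a nearby one. This barely changes the CDF of $p$, so it costs little whatever the valuations are. Each difference is measured on a row above or below the true one, according to its sign. The resulting estimates are optimistic for every action and nearly unbiased on average. No confidence intervals or reference distribution are needed, and the errors of the dyadic levels add up in variance.

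\subsubsection{Hiding an Atom}

For $d\ge4$ we start from an instance whose optimal actions form the hyperplane $\sum_iu_i=1$, and we add an atom of mass $\varepsilon$ at a random point $x$ of it. No other point of the hyperplane sees the atom. A query at height $\xi$ above the hyperplane sees it with probability about $\xi^{d-1}$ and costs about $\xi^2$. Staying close to the hyperplane is therefore inefficient as soon as $d>3$.

The obstacle is that a query far above the hyperplane sees every atom. To prevent this, we split the orthant above $x$ into dyadic boxes and cancel the atom on each box that is used by many choices of $x$. There are few such boxes, so one reservoir of probability mass pays for the cancellation for all $x$. Afterwards no query sees the atom with probability more than $\tO(\varepsilon)$.

\subsubsection{Adding Bumps of Different Shapes}

In lower dimensions we use the fact that rectangles of the same area come in many shapes. Stacking one bump of each shape at a common point gives the logarithmic lower bound for $d=2$. For $d=3$ we combine $D$ shapes with alternating signs on a Hammersley point set of about $2^{D^2}$ points. This isolates one point of the set with a mixed derivative that is exponentially smaller, in $D$, than that of a single bump.

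\subsection{Related Work}

\paragraph{Profit maximization with posted prices.}
The closest results are those of~\cite{CLM26c,BDFL26} described above. For two-dimensional Lipschitz margins, regret $\tO(T^{7/10})$ was proved in~\cite{CLM26b}. For $d\ge3$ the best known upper bound is $\tO(T^{3/4})$~\cite{CLM26a}. Multilateral trade with small supports is studied in~\cite{BCLM26}, which leaves the large-support regime open. To our knowledge, no lower bound above $\Omega(T^{2/3})$ was known in any dimension. Maximizing the gain from trade is a different problem, because there the learner does not observe its reward~\cite{CCCFL21}.

\paragraph{Bandit techniques.}
Exponential weights with optimistically biased estimates go back to~\cite{ACFS02}. Our reduction in Section~\ref{sec:reduction} is a standard change of measure that weighs information against regret, in the spirit of the decision-estimation coefficient~\cite{FKQR21}.

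\paragraph{Dyadic boxes and mixed smoothness.}
Splitting an orthant into dyadic boxes is the idea behind range trees~\cite{Ben80}, and dyadic decompositions underlie the upper bound of~\cite{CLM26a}. Sums of bumps on rectangles of equal area are classical in discrepancy theory~\cite{BL12}. The point set of Section~\ref{sec:three} is a subset of Hammersley's~\cite{Ham60}, and our use of it is related to the difficulty of discretizing the uniform norm on hyperbolic crosses~\cite{KKT21,DP26}. Our proofs use no results from this literature.

\section{Preliminaries}

\subsection{Learning in Multilateral Trade}

There are $d$ agents, of whom $b\ge1$ are buyers and the others are sellers. For a seller, $y_i$ is the offered price and $X_i$ is the valuation. For a buyer, they are one minus the price and one minus the valuation. In round $t$ the learner picks $y_t\in[0,1]^d$, observes only $\ind\{X_t\le y_t\}$, and earns $r_t(y_t)$, where
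\[
r_t(y)=g(y)\,\ind\{X_t\le y\},\qquad g(y)=g_{d,b}(y):=b-\sum_{i=1}^dy_i .
\]
Bilateral trade is the case $d=2$, $b=1$. As in~\cite{CLM26c,BDFL26}, actions with negative margin may be played. The regret is
\[
R_T=\sup_{y\in[0,1]^d}\E\sum_{t=1}^T\bigl(r_t(y)-r_t(y_t)\bigr).
\]

For any known margin $g$, let $\Reg_T(g)$ be the minimax regret when the $X_t$ are i.i.d.\ from an arbitrary unknown distribution on $[0,1]^d$. Let $\Reg_T^{\mathrm{Lip}}(d)$ be the supremum of $\Reg_T(g)$ over all $1$-Lipschitz $g:[0,1]^d\to[-1,1]$. Scaling $g$ scales the regret, so in lower bounds on $\Reg_T^{\mathrm{Lip}}(d)$ we may use margins whose size and Lipschitz constant are bounded in terms of $d$.

The letters $c$ and $C$ denote positive constants that depend only on $d$, and $T$ is always assumed large enough. We write $\langle p,f\rangle=\sum_xp(x)f(x)$.

\subsection{How to Discretize the Set of Prices}

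For $d=2$ and an integer $L\ge1$, put
\[
K=2^L,\qquad m=LK,\qquad \mathcal X=\{1/K,2/K,\dots,1\}^2,\qquad \mathcal A=\{x\in\mathcal X:g(x)\ge0\}.
\]
We call the first coordinate of a grid point its \emph{column} and the second its \emph{row}. The set $\mathcal A$ contains $(1/2,1/2)$.

\begin{lemma}\label{lem:grid}
For every $y\in[0,1]^2$ there is $x\in\mathcal A$ with $r_t(x)\ge r_t(y)-2/K$ for all valuations.
\end{lemma}
\begin{proof}
If $g(y)<2/K$, any $x\in\mathcal A$ works. Otherwise round $y$ up to the grid. The margin drops by at most $2/K$ and stays nonnegative, and no trade is lost.
\end{proof}

\section{Main Theorems and Proof Roadmap}

\begin{theorem}[Two agents]\label{thm:two}
Let $d=2$ and $b\in\{1,2\}$. There is an algorithm with
\[
R_T\le C\,T^{2/3}\log^{4/3}T
\]
for every sequence of valuations fixed in advance, and hence for i.i.d.\ valuations. Conversely, $\Reg_T(g_{2,b})\ge c\,T^{2/3}\log^{2/3}T$.
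\end{theorem}

\begin{theorem}[Three or more agents]\label{thm:many}
For every $1\le b\le d$,
\[
\Reg_T(g_{3,b})\ge T^{2/3}e^{c\sqrt{\log T}},
\qquad
\Reg_T(g_{d,b})\ge \frac{T^{\frac{3d-5}{4d-6}}}{\log^CT}\quad(d\ge4).
\]
\end{theorem}

\begin{theorem}[Lipschitz margins]\label{thm:lip}
\[
\Reg_T^{\mathrm{Lip}}(2)\ge T^{2/3}e^{c\sqrt{\log T}},
\qquad
\Reg_T^{\mathrm{Lip}}(d)\ge \frac{T^{\frac{3d-4}{4d-5}}}{\log^CT}\quad(d\ge3).
\]
\end{theorem}

Recall that $\Reg_T(g_{1,1})=\Theta(T^{2/3})$, and that $\Reg_T(g_{d,b})=\tO(T^{3/4})$ for every fixed $d$~\cite{CLM26a}. Together with these two bounds, the theorems give the following.

\begin{corollary}
The bound $\Reg_T(g_{d,b})=\tO(T^{2/3})$ holds if and only if $d\le2$. The smallest $\alpha$ such that $\Reg_T(g_{d,b})=\tO(T^\alpha)$ for every fixed $d$ is $\alpha=3/4$.
\end{corollary}

Section~\ref{sec:alg} analyzes the algorithm, using a sampling procedure as a black box, and Section~\ref{sec:sampler} builds this procedure. Section~\ref{sec:reduction} reduces all our lower bounds to finding perturbations of a CDF that are expensive to detect. Section~\ref{sec:instances} constructs the perturbations, and Section~\ref{sec:final} collects the results.

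\section{Exponential Weights With an Optimistic Sampler}\label{sec:alg}

In this section and the next, $d=2$, so $0\le g\le2$ on $\mathcal A$.

\begin{definition}[Optimistic sampler]\label{def:sampler}
An optimistic sampler with constant $C_0$ receives a distribution $p$ with full support on $\mathcal A$. It returns a distribution $q$ on $\mathcal X$ and estimates $\widehat f(x)$, for $x\in\mathcal A$, which are functions of a sample $y\sim q$ and of the bit observed at $y$. For every $X\in[0,1]^2$, writing $f(y)=\ind\{X\le y\}$ and $r=gf$, we require:
\begin{enumerate}
\item[(S1)] $\langle q,r\rangle\ge\langle p,r\rangle-C_0/m$;
\item[(S2)] $\E\widehat f(x)\ge f(x)$ for all $x\in\mathcal A$, and $\langle p,\E\widehat f-f\rangle\le C_0L/m$;
\item[(S3)] $|\widehat f(x)|\le C_0Lm^2$ for all $x\in\mathcal A$, and $\langle p,\E\widehat f^{\,2}\rangle\le C_0L^2m$.
\end{enumerate}
\end{definition}

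\paragraph{The algorithm.}
Let $L$ be the largest integer with $Lm^3=L^48^L\le T$, and let $\eta=1/(2C_0Lm^2)$. Start with $p_1$ uniform on $\mathcal A$. In round $t$:
\begin{enumerate}
\item apply the sampler to $p_t$ and play $y_t\sim q_t$;
\item compute $\widehat r_t(x)=g(x)\widehat f_t(x)$ for all $x\in\mathcal A$;
\item set $p_{t+1}(x)\propto p_t(x)\exp(\eta\,\widehat r_t(x))$.
\end{enumerate}

\begin{theorem}\label{thm:blackbox}
Given an optimistic sampler with an absolute constant $C_0$, the algorithm has regret $\mathcal O(T^{2/3}\log^{4/3}T)$ on every sequence of valuations.
\end{theorem}
\begin{proof}
By (S3), $|\eta\widehat r_t|\le1$. Since $e^z\le1+z+z^2$ for $z\le1$, the total weight grows in round $t$ by a factor of at most $\exp(\eta\langle p_t,\widehat r_t\rangle+\eta^2\langle p_t,\widehat r_t^{\,2}\rangle)$. Comparing it with the weight of a single $x\in\mathcal A$ gives
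\[
\sum_t\widehat r_t(x)\le\frac{\ln|\mathcal A|}{\eta}+\sum_t\langle p_t,\widehat r_t\rangle+\eta\sum_t\langle p_t,\widehat r_t^{\,2}\rangle .
\]
Now take expectations. By (S2), $\E\widehat r_t(x)\ge r_t(x)$. By (S1) and (S2), $\E\langle p_t,\widehat r_t\rangle\le\E r_t(y_t)+3C_0L/m$. Using (S3), Lemma~\ref{lem:grid} and $\ln|\mathcal A|\le2L$, we get
\[
R_T\le\frac{2T}{K}+\frac{2L}{\eta}+\frac{3C_0TL}{m}+4\eta TC_0L^2m=\mathcal O\Bigl(L^2m^2+\frac{TL}{m}\Bigr).
\]
Finally, $L=\Theta(\log T)$ and $m=\Theta((T/L)^{1/3})$.
\end{proof}

\section{Constructing the Sampler}\label{sec:sampler}

\subsection{Strips, Cells, and Pieces}

Represent $p$ on $\Omega=[0,m)$ with Lebesgue measure $|\cdot|$. Give each $x\in\mathcal A$ an interval of length $mp(x)$, its \emph{fiber}, and arrange the fibers by nondecreasing row. Write $x(\omega)=(x_1(\omega),x_2(\omega))$ for the action whose fiber contains $\omega$. For a set $U\subseteq\Omega$ of positive measure, let $\alpha_U$ and $\beta_U$ be the laws of the column and of the row of a uniform point of $U$.

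At \emph{level} $k\in\{0,\dots,L\}$, split the columns into $2^k$ consecutive groups of equal size. The points $\omega$ whose column lies in a given group form a \emph{strip}. Cut each nonempty strip $S$, in the order of $\Omega$, into $\lceil|S|\rceil$ consecutive \emph{cells} of equal measure. Cells have measure at most $1$, and more than $1/2$ if their strip has several cells. Each level has at most $m+K\le2m$ cells.

Let $B_k(\omega)$ be the cell of level $k$ that contains $\omega$. For a cell $B$, let $B^+$ and $B^-$ be the next and the previous cell of its strip. We set $B^+=B$ if $B$ is the last cell, and $B^-=B$ if it is the first.

A \emph{piece} of level $k<L$ is a nonempty intersection $P=B\cap B'$ of a cell $B$ of level $k$ with a cell $B'$ of level $k+1$. It is a \emph{top} piece if $B$ is the last cell of its strip.

\begin{lemma}\label{lem:count}
Over all levels, there are at most $6mL$ pieces and at most $4K$ top pieces.
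\end{lemma}
\begin{proof}
Inside a strip of level $k+1$, the pieces are the common refinement of two partitions into consecutive sets. Each cell of level $k$ meets at most two such strips, so level $k$ has at most $2\cdot2m+2m$ pieces. The last cell of a strip meets each of its two substrips in a terminal segment of measure at most $1$, and such a segment meets at most two cells. There are fewer than $K$ strips of level less than $L$.
\end{proof}

Fix $X$ and write $f(y)=f_1(y_1)f_2(y_2)$, where $f_i(y_i)=\ind\{X_i\le y_i\}$. Monotonicity gives two facts that we use repeatedly.
\begin{enumerate}
\item[(F1)] At each level, $f_1$ is nonconstant on at most one group of columns.
\item[(F2)] In each strip, $f_2(x_2(\cdot))$ is nonconstant on at most one cell, and it is nonconstant on $B^-\cup B\cup B^+$ for at most three cells $B$.
\end{enumerate}

\subsection{The Sampling Distribution}

Draw $k\in\{0,\dots,L-1\}$ and $\omega\in\Omega$ uniformly. Given these, draw two points independently:
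\begin{itemize}
\item $\omega_1$ is uniform in $B_k(\omega)$ or uniform in $B_{k+1}(\omega)$, each with probability $1/2$;
\item $\omega_2$ is $\omega$ itself, uniform in $B_k(\omega)^+$, or uniform in $B_k(\omega)^-$, each with probability $1/3$.
\end{itemize}
Play $(x_1(\omega_1),x_2(\omega_2))$. Let $q$ be the law of this action, and write $q=\sum_kq_k$, where $q_k$ is the contribution of level $k$. For each piece $P=B\cap B'$ of level $k$, the event $\omega\in P$ shows that
\begin{equation}\label{eq:dominate}
q_k\ge\frac{|P|}{6Lm}\,(\alpha_B+\alpha_{B'})\otimes(\beta_P+\beta_{B^+}+\beta_{B^-}).
\end{equation}

\begin{lemma}[Cost of sampling]\label{lem:S1}
We have $|\langle q-p,f\rangle|\le5/m$ and $|\langle q-p,r\rangle|\le20/m$.
\end{lemma}
\begin{proof}
Fix $k$. The points $\omega_1$ and $\omega_2$ stay in the level-$k$ strip of $\omega$. Given the strip, $\omega_2$ is uniform in it, since its cells have equal measure and each is reached by exactly two of the moves $B\mapsto B^\pm$. Hence a strip on whose columns $f_1$ is constant contributes equally to $q$ and to $p$.

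By (F1), at most one strip remains. By (F2), replacing $\omega_2$ with $\omega$ there changes the expectation of $f$ by at most $3/m$. Replacing $\omega_1$ with $\omega$ then has no effect on a resampling cell on which $f_2(x_2(\cdot))$ is constant. At most two resampling cells are not of this kind, so this step costs at most $2/m$.

For the second claim, note that $y_if(y)=\int_0^1\ind\{X\le y,\ s\le y_i\}\,ds$, and apply the first claim to each integrand. This gives the bound $(b+2)\cdot5/m$.
\end{proof}

\subsection{Optimistic Estimates}

Fix $\omega$, and write $x=x(\omega)$, $B_k=B_k(\omega)$ and $P_k=B_k\cap B_{k+1}$. For $k<L$, define
\[
(U_k,v_k)=
\begin{cases}
(B_k^+,\ |P_k|)&\text{if $P_k$ is not a top piece},\\
\bigl(P_k\cap[\omega,m),\ |P_k\cap[\omega,m)|\bigr)&\text{if $P_k$ is a top piece}.
\end{cases}
\]
In both cases all rows of $U_k$ are at least $x_2$. Call $\omega$ \emph{exceptional} if $v_k<1/m$ for some $k$. Each piece contributes measure at most $1/m$ to the exceptional set, which therefore has measure at most $6L$.

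Suppose that $\omega$ is not exceptional. Since $|P_k|\beta_{P_k}\ge v_k\beta_{U_k}$ for a top piece, \eqref{eq:dominate} gives in both cases
\begin{equation}\label{eq:dominate2}
q_k\ge\frac{v_k}{6Lm}\,(\alpha_{B_k}+\alpha_{B_{k+1}})\otimes(\beta_{U_k}+\beta_{B_k^-}).
\end{equation}
Consider independent columns $a_k\sim\alpha_{B_k}$ for $0\le k\le L$, and independent rows $\rho_k^+\sim\beta_{U_k}$ and $\rho_k^-\sim\beta_{B_k^-}$ for $k<L$. If $B_k$ is the first cell of its strip, set $\rho_k^-=-\infty$ instead. Then $a_L=x_1$ and $\rho_k^-\le x_2\le\rho_k^+$. Let $\rho_k=\rho_k^+$ if $a_{k+1}\ge a_k$, and $\rho_k=\rho_k^-$ otherwise. Define a deterministic signed measure on $\mathcal X$ by
\begin{equation}\label{eq:kernel}
\kappa_\omega=\E\Bigl[\delta_{(a_0,\rho_0^+)}+\sum_{k=0}^{L-1}\bigl(\delta_{(a_{k+1},\rho_k)}-\delta_{(a_k,\rho_k)}\bigr)\Bigr],
\end{equation}
where point masses on row $-\infty$ are dropped. By \eqref{eq:dominate2}, $\kappa_\omega$ vanishes wherever $q$ does.

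After playing $y$, set $Z_\omega=f(y)\kappa_\omega(y)/q(y)$ if $\omega$ is not exceptional, and $Z_\omega=1$ if it is. The estimate $\widehat f(x)$ is the average of $Z_\omega$ over the fiber of $x$.

\begin{lemma}[Optimism and bias]\label{lem:S2}
Property \textup{(S2)} holds with $C_0=13$.
\end{lemma}
\begin{proof}
An exceptional $\omega$ has bias in $[0,1]$. For any other $\omega$ we have $\E Z_\omega=\langle\kappa_\omega,f\rangle$. With $f_2(-\infty)=0$, telescoping $f_1(a_L)$ gives
\[
\langle\kappa_\omega,f\rangle-f(x)=\E\Bigl[f_1(a_0)\bigl(f_2(\rho_0^+)-f_2(x_2)\bigr)+\sum_{k=0}^{L-1}\bigl(f_1(a_{k+1})-f_1(a_k)\bigr)\bigl(f_2(\rho_k)-f_2(x_2)\bigr)\Bigr].
\]
By the choice of $\rho_k$, every term lies in $[0,1]$. This proves optimism.

By (F2), the first term can be nonzero only for $\omega$ in three cells. The $k$th term of the sum can be nonzero only in the strip singled out by (F1). Within that strip, $\omega$ must lie in the first cell or in one of the three cells of (F2). The integral of the bias over $\Omega$ is thus at most $6L+3+4L\le13L$. Dividing by $m$ proves the claim.
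\end{proof}

\begin{lemma}[Range and variance]\label{lem:S3}
Property \textup{(S3)} holds with an absolute constant.
\end{lemma}
\begin{proof}
Let $\omega$ be nonexceptional. Write $\kappa_\omega=\sum_k\kappa_k$, where $\kappa_k$ is the expectation of the $k$th summand in \eqref{eq:kernel}, with the initial point mass included in $\kappa_0$. Then $\|\kappa_k\|_1\le3$. By independence and \eqref{eq:dominate2},
\[
|\kappa_k|\le2(\alpha_{B_k}+\alpha_{B_{k+1}})\otimes(\beta_{U_k}+\beta_{B_k^-})\le\frac{12Lm}{v_k}\,q_k .
\]
As $v_k\ge1/m$, it follows that $|Z_\omega|\le12Lm^2$. By the Cauchy--Schwarz inequality at each $y$,
\[
\E Z_\omega^2\le\sum_y\frac{\kappa_\omega(y)^2}{q(y)}\le\sum_k\sum_y\frac{\kappa_k(y)^2}{q_k(y)}\le36Lm\sum_k\frac1{v_k}.
\]
The integral of $1/v_k$ over the nonexceptional part of a piece is at most $1$ if the piece is not top, and at most $\int_{1/m}^1dv/v=\ln m\le2L$ if it is top. Jensen's inequality and Lemma~\ref{lem:count} now give
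\[
\langle p,\E\widehat f^{\,2}\rangle\le\frac1m\int_\Omega\E Z_\omega^2\,d\omega\le1+36L\,(6mL+8KL)=\mathcal O(L^2m).\qedhere
\]
\end{proof}

\section{From Hidden Perturbations to Regret}\label{sec:reduction}

Our hard instances live in a corner of the action space. Let $u\in[0,1]^d$ stand for the action $u/(2d)$, whose market margin is
\[
\gamma(u)=b-\frac1{2d}\sum_iu_i\in[1/2,d].
\]
To treat Lipschitz margins at the same time, for $\phi:[0,1]^d\to[1/2,1]$ define
\[
g_\phi(y)=g_{d,b}(y)\,\phi\bigl(\min\{2dy,\mathbf 1\}\bigr),
\]
where the minimum is coordinatewise. The choice $\phi\equiv1$ gives $g_{d,b}$. If $\phi$ has Lipschitz constant at most $C$, then $g_\phi$ is allowed in lower bounds on $\Reg_T^{\mathrm{Lip}}(d)$.

Call $F:[0,1]^d\to[\frac1{16d},\frac12]$ \emph{valid} if it is the CDF of a nonnegative measure on $[0,1]^d$. A valid $F$ defines an instance: we scale its measure into the corner $[0,\frac1{2d}]^d$ and put the remaining probability at $\mathbf 1$. An action $y\ne\mathbf 1$ has the same trade probability as its projection onto the corner, and no larger margin. The action $\mathbf 1$ gives no information and no positive profit. We may therefore assume that the learner stays in the corner, where the expected profit is $\gamma\phi F$.

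For $J\subseteq\{1,\dots,d\}$ let $\partial_J=\prod_{i\in J}\partial_i$, and for smooth $H$ put $\|H\|=\max_J\|\partial_JH\|_\infty$, including $J=\varnothing$. A smooth $F$ satisfies
\[
F(u)=\sum_J\int_{0\le s_J\le u_J}\partial_JF(s_J,0)\,ds_J ,
\]
so it is the CDF of a nonnegative measure whenever all $\partial_JF$ are nonnegative. The baseline
\[
F_*=\frac1{8\gamma}
\]
takes values in $[\frac1{8d},\frac14]$, has constant market profit $1/8$, and satisfies $\partial_JF_*\ge c$ for all $J$. Hence there is $c_*=c_*(d)>0$ with the following property:
\begin{equation}\label{eq:valid}
F_*+H+G\ \text{ is valid if $\|H\|\le c_*$ and $G$ is the CDF of a nonnegative measure of mass at most $\tfrac18$.}
\end{equation}

\begin{lemma}[Reduction]\label{lem:reduction}
There is $c_0=c_0(d)>0$ such that the following holds. Let $F_0$ be valid, and let $\Delta=\sup(\gamma\phi F_0)-\gamma\phi F_0$ be its gap function. Let $x$ be a random point with $\Delta(x)=0$, and let $h_x$ be functions such that $F_0+h_x$ is valid and $h_x(x)\ge\varepsilon>0$. Suppose that
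\begin{equation}\label{eq:hidden}
\E_x\,h_x(u)^2\le\theta\,\bigl(\Delta(u)+\varepsilon\bigr)\qquad\text{for all }u\in[0,1]^d .
\end{equation}
If $\theta\le c_0\varepsilon$ and $T\theta\varepsilon\le c_0$, then $\Reg_T(g_\phi)\ge T\varepsilon/16$.
\end{lemma}
\begin{proof}
Fix a learner with actions $u_t$. Let $\Prob_0$ and $\Prob_x$ be the laws of its history under $F_0$ and $F_0+h_x$. We may assume that $\E_0\sum_t\Delta(u_t)\le T\varepsilon$, since otherwise $F_0$ is already a hard instance. For means $s,s'\in[\frac1{16d},\frac12]$, the Bernoulli divergence is at most $32d(s-s')^2$. The chain rule and \eqref{eq:hidden} give
\[
\E_x\,\mathrm{KL}(\Prob_0\,\|\,\Prob_x)\le32d\sum_t\E_0\E_x\,h_x(u_t)^2\le64d\,T\theta\varepsilon .
\]
For small $c_0$, Pinsker's and Jensen's inequalities bound the average total variation distance between $\Prob_0$ and $\Prob_x$ by $1/4$.

Since $\gamma\phi\in[1/4,d]$, the gap of $u$ under $F_0+h_x$ is at least $\varepsilon/4+\Delta(u)-d|h_x(u)|$. Call $u$ \emph{good for $x$} if $d|h_x(u)|\ge\Delta(u)+\varepsilon/8$. Every other action has gap at least $\varepsilon/8$. By \eqref{eq:hidden} and Markov's inequality, a fixed $u$ is good for $x$ with probability at most $64d^2\theta/\varepsilon\le1/4$.

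Averaged over $x$, the expected fraction of good rounds is thus at most $1/4$ under $\Prob_0$, and at most $1/2$ under $\Prob_x$. The average regret under $F_0+h_x$ is then at least $T\varepsilon/16$.
\end{proof}

\section{Constructing the Hard Instances}\label{sec:instances}

Below, $\lambda>0$ is a small constant depending only on $d$. In each construction $\theta=\mathcal O(\varepsilon^2)$ and $\varepsilon\to0$ as $T\to\infty$, so the condition $\theta\le c_0\varepsilon$ holds automatically.

\subsection{Stacked Bumps}

\begin{proposition}\label{prop:log}
$\Reg_T(g_{2,b})\ge c\,T^{2/3}\log^{2/3}T$.
\end{proposition}
\begin{proof}
Take $\phi\equiv1$ and $F_0=F_*$, so that $\Delta\equiv0$. Fix a smooth $\psi:\mathbb R\to[0,1]$ that equals $1$ on $[-1/2,1/2]$ and vanishes outside $(-1,1)$. For an integer $n$ and $x$ uniform in $[0,1]^2$, let
\[
h_x(u)=\lambda2^{-n}\sum_{k=0}^n\psi\bigl(2^k(u_1-x_1)\bigr)\,\psi\bigl(2^{n-k}(u_2-x_2)\bigr).
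\]
The derivative of the $k$th term in $u_1$ is nonzero only when $2^{-k-1}<|u_1-x_1|<2^{-k}$, and similarly in $u_2$. So at each $u$, at most one term contributes to each of $\partial_1h_x$, $\partial_2h_x$ and $\partial_1\partial_2h_x$. It follows that $\|h_x\|\le C\lambda$, and $F_0+h_x$ is valid by \eqref{eq:valid}.

We have $h_x(x)=\varepsilon:=\lambda(n+1)2^{-n}$. For fixed $u$, the terms $k$ and $k'$ are both nonzero with probability at most $4\cdot2^{-n-|k-k'|}$. Therefore
\[
\E_x\,h_x(u)^2\le12\lambda^2(n+1)8^{-n}=\theta\varepsilon,\qquad\theta:=12\lambda4^{-n}.
\]
Let $n$ be the least integer with $T\theta\varepsilon\le c_0$. Then $n8^{-n}=\Theta(1/T)$, so $\varepsilon=\Theta(T^{-1/3}\log^{2/3}T)$. Lemma~\ref{lem:reduction} concludes the proof.
\end{proof}

\subsection{An Atom Behind Dyadic Boxes}

\begin{proposition}\label{prop:poly}
Let $s\in\{1,2\}$ and $d\ge s+2$. There is a margin $g_\phi$ with
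\[
\Reg_T(g_\phi)\ge T^{\frac{3(d-1)-s}{4(d-1)-s}}\big/\log^CT .
\]
For $s=2$ one can take $\phi\equiv1$. For $s=1$ one can take a fixed Lipschitz function $\phi$.
\end{proposition}
\begin{proof}
Let $\varepsilon=2^{-n}$, and let $x$ be uniform on
\[
S=\Bigl\{x\in\{0,\varepsilon,\dots,1-\varepsilon\}^d:\ \sum_ix_i=1\Bigr\},\qquad|S|\ge c\,\varepsilon^{-(d-1)}.
\]
Write $\xi(u)=\sum_iu_i-1$ and $\xi_+=\max\{\xi,0\}$. If $x\le u$, then $0\le u_i-x_i\le\xi(u)$ for all $i$. Counting the choices for the first $d-1$ coordinates of $x$ gives
\begin{equation}\label{eq:cone}
\Prob(x\le u)\le C_1\bigl(\xi_+(u)+\varepsilon\bigr)^{d-1}.
\end{equation}

\paragraph{The perturbation.}
Consider the dyadic intervals of $[0,1]$ of length at least $\varepsilon$. They are closed on the left, and open on the right unless they end at $1$. A \emph{box} is a product of $d$ such intervals, and $\ell(B)$ denotes the lower corner of a box $B$. Put $\Lambda=(n+1)^d$. Every point lies in exactly $\Lambda$ boxes.

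Each $[x_i,1]$ is a disjoint union of at most $n+1$ dyadic intervals. Taking products, fix a partition $\mathcal B(x)$ of the orthant $\{u\ge x\}$ into at most $\Lambda$ boxes. Let
\[
\nu(B)=\Prob\bigl(B\in\mathcal B(x)\bigr),\qquad\tau=C_2\Lambda\varepsilon,
\]
where $C_2$ is a large constant. Call $B$ \emph{heavy} if $\nu(B)\ge\tau$, and \emph{light} otherwise. Define
\[
h_x=\varepsilon\sum_{B\in\mathcal B(x)\text{ light}}\ind_B
=\varepsilon\,\ind\{\,\cdot\ge x\}-\varepsilon\sum_{B\in\mathcal B(x)\text{ heavy}}\ind_B .
\]

For large $n$ we have $\tau>1/|S|$. The lower corner of a heavy box is then a grid point that dominates two distinct points of $S$, so
\begin{equation}\label{eq:heavy}
\xi(\ell(B))\ge\varepsilon\qquad\text{for every heavy }B.
\end{equation}
The box of $\mathcal B(x)$ that contains $x$ has lower corner $x$. It is therefore light, and $h_x(x)=\varepsilon$. The function $h_x$ takes only the values $0$ and $\varepsilon$, and it vanishes outside the orthant of $x$. A union bound over the light boxes containing $u$, together with \eqref{eq:cone}, gives
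\begin{equation}\label{eq:visible}
\E_x\,h_x(u)^2\le\varepsilon^2\min\bigl\{\Lambda\tau,\ C_1(\xi_+(u)+\varepsilon)^{d-1}\bigr\}.
\end{equation}

\paragraph{The reservoir.}
By inclusion--exclusion, $\ind_B$ is the CDF of a signed measure with at most $2^d$ atoms of weight $\pm1$, located at corners of $B$. For every heavy box, place mass $\varepsilon$ at each of these corners. Let $G$ be the CDF of the resulting measure. Then $G+h_x$ is the CDF of a nonnegative measure for every $x$.

By \eqref{eq:heavy}, $G(u)=0$ when $\xi(u)<\varepsilon$. For the remaining $u$, note that $B\in\mathcal B(x)$ and $\ell(B)\le u$ imply $x\le u$. Hence
\[
G(u)\le\frac{2^d\varepsilon}{\tau}\sum_{B:\,\ell(B)\le u}\nu(B)\le\frac{2^d\varepsilon\Lambda}{\tau}\,\Prob(x\le u)\le\frac{2^dC_1}{C_2}\bigl(2\xi(u)\bigr)^{d-1}.
\]
Since $\xi\le d$ and $s\le d-1$, we obtain
\begin{equation}\label{eq:reservoir}
G\le\zeta\,\xi_+^s,
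\end{equation}
where the constant $\zeta$ can be made as small as we wish by increasing $C_2$. In particular, we may assume that the measures with CDFs $G$ and $G+h_x$ have mass at most $1/8$.

\paragraph{The base instance.}
For $s=2$, take $\phi\equiv1$ and $F_0=F_*-\lambda\xi^2+G$, with $\|\lambda\xi^2\|\le c_*$ and $\zeta\le\lambda/2$. By \eqref{eq:reservoir}, the profit is
\[
\tfrac18-\gamma(\lambda\xi^2-G)\le\tfrac18-\tfrac\lambda4\xi^2 .
\]
For $s=1$, take $\phi=1-\xi_+/(2d)$ and $F_0=F_*+G$, with $\zeta\le1/(32d^2)$. The profit is at most
\[
\Bigl(1-\frac{\xi_+}{2d}\Bigr)\Bigl(\frac18+d\zeta\xi_+\Bigr)\le\frac18-\frac{\xi_+}{32d}.
\]
In both cases the profit equals $1/8$ on $S$. So $\Delta=0$ on $S$, and $\Delta\ge c\,\xi_+^s$ everywhere. Both $F_0$ and $F_0+h_x$ are valid by \eqref{eq:valid}.

\paragraph{Setting the parameters.}
Let $\mu=1-s/(d-1)>0$. Bound the minimum in \eqref{eq:visible} by the geometric mean with weights $\mu$ and $1-\mu$. This gives
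\[
\E_x\,h_x(u)^2\le C\varepsilon^2(\Lambda^2\varepsilon)^\mu\bigl(\xi_+(u)+\varepsilon\bigr)^s\le C\Lambda^2\varepsilon^{2+\mu}\bigl(\Delta(u)+\varepsilon\bigr).
\]
Thus \eqref{eq:hidden} holds with $\theta=C\Lambda^2\varepsilon^{2+\mu}$. The least $n$ with $T\theta\varepsilon\le c_0$ satisfies $\varepsilon\ge T^{-1/(3+\mu)}/\log^CT$. Lemma~\ref{lem:reduction} gives the exponent
\[
\frac{2+\mu}{3+\mu}=\frac{3(d-1)-s}{4(d-1)-s}.\qedhere
\]
\end{proof}

\subsection{Cancellation on a Hammersley Set}\label{sec:three}

Two cases remain: markets with three agents, and Lipschitz margins in the plane. Both use the same planar gadget.

Fix a smooth function from $\mathbb R$ to $[0,1]$ that equals $1$ on $[1/8,7/8]$ and has support inside $(0,1)$. For an interval $I$, let $\psi_I$ be its affine copy on $I$. For a rectangle $R=I\times I'\subseteq[0,1]^2$, let $\psi_R=\psi_I\otimes\psi_{I'}$. Then $\|\psi_R\|\le C/|R|$, where $|R|$ is the area of $R$.

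\begin{lemma}[Isolating one square]\label{lem:gadget}
Let $D\ge3$ and $M=2^{D^2}$. There are $(3/4)^DM$ disjoint squares $N_w\subset(0,1)^2$ of side $1/M$, and smooth functions $H_w:[0,1]^2\to[-1,1]$ supported inside $(0,1)^2$, such that
\[
H_w=\ind\{v=w\}\ \text{ on }N_v\ \text{ for all $v,w$},\qquad\|H_w\|\le C\,2^{-D}M .
\]
\end{lemma}
\begin{proof}
We write coordinates in base $Q=2^D$, so that $M=Q^D$. The indices are the words $v=(v_1,\dots,v_D)$ with digits in $\{Q/8,\dots,7Q/8-1\}$. Define rectangles by prescribing the leading digits of the two coordinates:
\begin{center}
\begin{tabular}{llll}
\toprule
Rectangle&Leading digits of $u_1$&Leading digits of $u_2$&Area\\
\midrule
$N_v$&$v_D\cdots v_1$&$v_1\cdots v_D$&$1/M^2$\\
$R_0(v)$&$v_D\cdots v_2$&$v_1$&$1/M$\\
$R_i(v)$, $1\le i\le D$&$v_D\cdots v_{i+1}$&$v_1\cdots v_{i-1}$&$Q/M$\\
\bottomrule
\end{tabular}
\end{center}
For a fixed $i$, two rectangles $R_i(v)$ are equal or disjoint. The rectangle $R_0(v)$ determines $v$. For $i\ge1$, the rectangle $R_i(v)$ determines exactly the digits other than $v_i$. On $N_v$, the first digit of each coordinate not prescribed by $R_i(v)$ is a digit of $v$. Hence $\psi_{R_i(v)}=1$ on $N_v$ for all $0\le i\le D$.

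Fix $w$, put $e_j=\ind\{v_j=w_j\}$, and define
\[
t_0(v)=\prod_{j=1}^D\bigl(e_j-\tfrac12\bigr),\qquad
t_i(v)=\tfrac12\prod_{j<i}\bigl(e_j-\tfrac12\bigr)\prod_{j>i}e_j\quad(1\le i\le D).
\]
Replacing the factors $e_j$ by $e_j-\frac12$ one at a time shows that
\[
\ind\{v=w\}=\prod_je_j=\sum_{i=0}^Dt_i(v).
\]
For $i\ge1$, the number $t_i(v)$ does not depend on $v_i$. So each $t_i$ is a function of the rectangle $R_i(v)$, and we may set
\[
H_w=\sum_{i=0}^D\ \sum_{R\in\{R_i(v)\}_v}t_i(R)\,\psi_R .
\]
This function equals $\ind\{v=w\}$ on $N_v$. We have $|t_0|=2^{-D}$ and $|t_i|\le2^{-i}$, and the rectangles in each inner sum are disjoint. Therefore $|H_w|\le1$, and
\[
\|H_w\|\le C\bigl(2^{-D}M+M/Q\bigr)=2C\,2^{-D}M.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:three}
Both $\Reg_T(g_{3,b})$ and $\Reg_T^{\mathrm{Lip}}(2)$ are at least $T^{2/3}e^{c\sqrt{\log T}}$.
\end{proposition}
\begin{proof}
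Apply Lemma~\ref{lem:gadget} with $D=\lfloor\frac15\sqrt{\log_2T}\rfloor$, so that $M\le T^{1/25}$. Let $W=1-\sum_v\psi_{N_v}$. This function takes values in $[0,1]$, vanishes at the centers of the squares, and equals $1$ outside the squares. It satisfies $\|W\|\le CM^2$ and is $CM$-Lipschitz.

We use $J$ copies of the gadget, where $J\ge M^4$ is a perfect square chosen below. Put
\[
\varepsilon=\frac{\lambda2^D}{JM}.
\]

\paragraph{Three agents.}
Split the third axis into intervals $I_1,\dots,I_J$ of length $1/J$. Take $\phi\equiv1$ and
\[
F_0(u)=F_*(u)-\lambda M^{-2}W(u_1,u_2).
\]
To the pair $(w,j)$ attach the \emph{site} $N_w\times I_j$, its center $x$, and the function $h_x(u)=\varepsilon H_w(u_1,u_2)\psi_{I_j}(u_3)$. Outside the sites, $\Delta\ge cM^{-2}\ge cM/J$.

\paragraph{Lipschitz margins in the plane.}
Tile $[0,1]^2$ with $J$ squares of side $1/\sqrt J$. Let $\overline W$ consist of a rescaled copy of $W$ on each tile. Take
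\[
F_0=F_*,\qquad\phi=1-\frac{\overline W}{2M\sqrt J},
\]
and note that $\phi$ is $C$-Lipschitz. The site of $(w,j)$ is the copy of $N_w$ in tile $j$, and $x$ is its center. Let $h_x$ be $\varepsilon$ times the rescaled copy of $H_w$ on tile $j$. Outside the sites, $\Delta=1/(16M\sqrt J)\ge cM/J$.

\paragraph{The common analysis.}
In both cases $\|h_x\|\le C\varepsilon J2^{-D}M=C\lambda$. For small $\lambda$, all the CDFs are valid by \eqref{eq:valid}. We also have $\Delta(x)=0$ and $h_x(x)=\varepsilon$.

Choose $(w,j)$ uniformly among the $(3/4)^DMJ=\lambda(3/2)^D/\varepsilon$ pairs. If $u$ lies in a site, at most one pair has $h_x(u)\ne0$. Then
\[
\E_x\,h_x(u)^2\le\lambda^{-1}(2/3)^D\varepsilon^3 .
\]
If $u$ lies in no site, at most one value of $j$ can give $h_x(u)\ne0$. Then
\[
\E_x\,h_x(u)^2\le\varepsilon^2/J\le C\varepsilon^2\Delta(u)/M\le C(2/3)^D\varepsilon^2\Delta(u).
\]
Thus \eqref{eq:hidden} holds with $\theta=C(2/3)^D\varepsilon^2$.

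Let $J$ be the least perfect square for which $T\theta\varepsilon\le c_0$. Then $\varepsilon=\Theta\bigl((3/2)^{D/3}T^{-1/3}\bigr)$, and $J\ge cT^{1/3}/M\ge M^4$ as required. Lemma~\ref{lem:reduction} gives regret at least $c\,T^{2/3}(3/2)^{D/3}$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:two}, \ref{thm:many}, and~\ref{thm:lip}}\label{sec:final}

Lemmas~\ref{lem:S1}, \ref{lem:S2} and~\ref{lem:S3} show that the procedure of Section~\ref{sec:sampler} is an optimistic sampler with an absolute constant. Theorem~\ref{thm:blackbox} then gives the upper bound in Theorem~\ref{thm:two}, and Proposition~\ref{prop:log} gives the lower bound. Theorem~\ref{thm:many} follows from Proposition~\ref{prop:three} and from Proposition~\ref{prop:poly} with $s=2$. Theorem~\ref{thm:lip} follows from Proposition~\ref{prop:three} and from Proposition~\ref{prop:poly} with $s=1$. \qed

\section{Open Problems}

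\begin{itemize}
\item \textbf{The logarithm for two agents.}
Our bounds for $d=2$ differ by a factor of $\log^{2/3}T$. Our sampler devotes each round to one dyadic level, whereas in the hard instance every query is informative about all levels at once. Sharing samples across levels might narrow the gap.

\item \textbf{The exponent in a fixed dimension.}
Is $(3d-5)/(4d-6)$ the true exponent for every $d\ge3$? For $d=3$ this would mean regret $T^{2/3+o(1)}$. We know of no upper bound better than $\tO(T^{3/4})$ for any $d\ge3$.

\item \textbf{Restricted valuations.}
Our polynomial lower bounds use correlated valuations and atoms. We do not know whether they persist for independent agents or for distributions with bounded density.
\end{itemize}

\end{document}
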